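\documentclass{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[vcentermath]{youngtab}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\row}{\mathfrak{row}}
\newcommand{\col}{\mathfrak{col}}
\newcommand{\lis}{\mathfrak{lis}}
\newcommand{\lds}{\mathfrak{lds}}
\newcommand{\rev}{\mathfrak{rev}}
\newcommand{\thru}[1]{\overset{#1}{\equiv}}

\title{Quadratic Bounds on Intermediate Words for $K$-Knuth Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gaetz, Mastrianni, Patrias, Peck, Robichaux, Schwein and Tam showed that $K$-Knuth equivalent increasing tableaux on $[n]$ can be connected through words of length $\frac13n^3+O(n^2)$. They conjectured that length $M$ suffices, where $M$ is the largest size of a tableau in the class. We prove that length $2M+3$ suffices. By a second argument we lower the cubic bound to $\frac34n^2+O(n)$, which is asymptotically within a factor $3/2$ of the best possible.
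\end{abstract}

\maketitle

\section{Introduction}

Hecke insertion, due to Buch, Kresch, Shimozono, Tamvakis and Yong~\cite{BKSTY}, turns a word into an increasing tableau. Buch and Samuel~\cite{BS} found the relations on words that accompany it, the \emph{$K$-Knuth relations}, and proved that they describe the jeu de taquin of Thomas and Yong~\cite{TY1}.

The classical Knuth relations preserve the length of a word, but the $K$-Knuth relations include $x\equiv xx$. A derivation of one word from another may therefore be forced through words longer than both. For instance, $4235124$ and $4523124$ are equivalent, yet every derivation uses a word with more than seven letters~\cite[Section 4]{G}. This raises the following question.

\begin{problem}\label{problem}
How long must the intermediate words be in order to connect the row words of two $K$-Knuth equivalent tableaux?
\end{problem}

For tableaux on $[n]$, Gaetz et al.~\cite[Theorem 4.2]{G} obtained the upper bound $\frac13n(n+1)(n+2)+3$. They conjectured that the answer is the largest size $M$ of a tableau in the class, and checked this for $n\le5$~\cite[Conjecture 4.3]{G}. We know of no later improvement. For general semigroup presentations, the length of intermediate words is measured by the space function studied by Olshanskii~\cite{Ol}.

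This paper determines the order of growth in Problem~\ref{problem}, both for each class and for each alphabet. Section 2 fixes notation and lists the results we quote.

In Section 3, we prove the bound $2M+3$. This is the conjecture of~\cite{G} up to a factor of two and an additive constant, and it already implies the bound $n^2+n+3$.

In Section 4, we improve the bound for the alphabet $[n]$ to $\frac34n^2+\frac92n+19$. The proof is an induction on the alphabet that removes one row at a time. Its main step shows that a move can be derived from other moves unless the letters after it fit in a rectangle of area about $n^2/4$.

Section 5 shows that no bound below $\binom{n+1}2-3$ is possible and describes what remains open. In particular, we do not prove the conjecture of~\cite{G} in its exact form.

\section{Background}

\subsection{Increasing Tableaux and Hecke Insertion}
By a \emph{tableau on $[n]$} we mean a filling of a Young diagram by elements of $[n]=\{1,\dots,n\}$ that increases strictly along rows and down columns. Its \emph{size} $|T|$ is its number of boxes. The entry in position $(i,j)$ is at least $i+j-1$, so $|T|\le\binom{n+1}2$. The word $\row(T)$ reads the rows from left to right, bottom row first. The word $\col(T)$ reads the columns upward, leftmost column first.

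To Hecke insert $x$ into a row, look for the least entry $y>x$ of that row. If there is none, append $x$ provided the result is a tableau, and stop. Otherwise replace $y$ by $x$ provided the result is a tableau, and in either case insert $y$ into the next row. Inserting the letters of $w$ from left to right, each starting in the first row, produces the tableau $P(w)$. No step removes a box, so $|P(u)|\le|P(uv)|$.

Throughout, \emph{increasing} and \emph{decreasing} are meant strictly unless we say otherwise. We write $|w|$ for the length of $w$, and $\lis(w)$ and $\lds(w)$ for the greatest lengths of an increasing and of a decreasing subsequence.

\subsection{$K$-Knuth Moves}
A \emph{primitive pair} is one of the following pairs of words:
\begin{align*}
&\text{(D)}\quad x,\ xx; & &\text{(K1)}\quad pqx,\ qpx\quad(p<x<q);\\
&\text{(B)}\quad pqp,\ qpq\quad(p<q); & &\text{(K2)}\quad xpq,\ xqp\quad(p<x<q).
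\end{align*}
A \emph{move} exchanges $uav$ and $ubv$, where $(a,b)$ is a primitive pair. Words joined by a sequence of moves are \emph{$K$-Knuth equivalent}, written $w\equiv w'$. For tableaux, $T\equiv T'$ means $\row(T)\equiv\row(T')$.

\begin{definition}[\cite{G}]
We write $w\thru k w'$ if some sequence of moves joins $w$ to $w'$ and all of its words, including $w$ and $w'$, have length at most $k$.
\end{definition}

The reversal $w\mapsto\rev(w)$ and the complementation $x\mapsto n+1-x$ both send moves to moves, so both preserve the relation $\thru k$. We will use the following known facts.

\begin{proposition}\label{prop:known}
Let $w$ and $w'$ be words and let $T$ be a tableau.
\begin{enumerate}
\item \cite[Lemma 4.4]{G} We have $w\thru{|w|}\row(P(w))$.
\item \cite[Theorem 1.3]{TY2} The first row of $P(w)$ has $\lis(w)$ boxes and its first column has $\lds(w)$ boxes.
\item \cite[Lemma 5.4]{BS} We have $\row(T)\equiv\col(T)$.
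\item \cite[Lemma 5.5]{BS} If $w\equiv w'$, then the two words remain equivalent when all letters outside a given interval are deleted.
\end{enumerate}
\end{proposition}

\section{A Bound in Terms of the Class}

For a word $w$, let $M(w)$ be the largest size of a tableau $T$ with $\row(T)\equiv w$.

\begin{theorem}\label{thm:class}
If $w\equiv w'$ and $k\ge\max\{|w|,\,|w'|,\,2M(w)+3\}$, then $w\thru k w'$. In particular, the row words of equivalent tableaux are equivalent through words of length $2M+3$, where $M$ is the largest size of a tableau in their class.
\end{theorem}

Since $M\le\binom{n+1}2$ on the alphabet $[n]$, we obtain a first quadratic bound.

\begin{corollary}\label{cor:class}
If $T\equiv T'$ are tableaux on $[n]$, then $\row(T)\thru{n^2+n+3}\row(T')$.
\end{corollary}

The proof of the theorem rests on the fact that a long word can be shortened at either end. For a word $f$, put
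\[
f^{\flat}=\row(P(f)),\qquad f^{\sharp}=\rev\bigl(\row(P(\rev(f)))\bigr).
\]
By Proposition~\ref{prop:known}(1), $f\thru{|f|}f^\flat$ and $f\thru{|f|}f^\sharp$.

\begin{lemma}\label{lem:ends}
If $f$ is a prefix of $w$, then $|f^\flat|\le M(w)$. If $f$ is a suffix of $w$, then $|f^\sharp|\le M(w)$.
\end{lemma}
\begin{proof}
For a prefix, $|P(f)|\le|P(w)|\le M(w)$. For a suffix, let $U=P(\rev(w))$, so that $|f^\sharp|\le|U|$. The reversal of $\row(U)$ is the column word of the transpose $U^t$. Hence $w\equiv\col(U^t)\equiv\row(U^t)$, and $|U|\le M(w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Fix the class, let $M=M(w)$, and let $k\ge2M+3$. It suffices to show that if two words of the class have length at most $k$ and are related by $\thru{k+1}$, then they are related by $\thru k$. We may then lower the maximum length in any derivation one unit at a time.

To each word $z$ in the class with $|z|\le k+1$ we attach a class $\nu(z)$ of the relation $\thru k$. If $|z|\le k$, let $\nu(z)$ be the class of $z$. If $|z|=k+1$, write
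\[
z=f\,m\,h,\qquad |f|=|h|=M+1,\qquad |m|\ge2.
\]
By Lemma~\ref{lem:ends}, $f^\flat$ is shorter than $f$ and $h^\sharp$ is shorter than $h$. Therefore
\[
f^\flat\,m\,h\ \thru k\ f^\flat\,m\,h^\sharp\ \thru k\ f\,m\,h^\sharp,
\]
and we let $\nu(z)$ be the class of these words.

It remains to check that $\nu(z)=\nu(z')$ when $z$ and $z'$ differ by one move. This is clear if both have length at most $k$, so let $|z|=k+1$. The move involves at most three consecutive letters of $z$. As $|m|\ge2$, it avoids $f$ or it avoids $h$. Suppose that it avoids $f$; the other case is symmetric. Then $z=fe$ and $z'=fe'$, where $e$ and $e'$ differ by one move, so $f^\flat e\thru k f^\flat e'$.

The word $f^\flat e$ represents $\nu(z)$. The word $f^\flat e'$ represents $\nu(z')$: this holds by definition if $|z'|=k+1$, and because $f^\flat e'\thru k fe'$ if $|z'|=k$. Thus $\nu(z)=\nu(z')$.
\end{proof}

\section{A Bound in Terms of the Alphabet}

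Set
\[
L_n=\Bigl\lfloor\frac{(n+8)^2}4\Bigr\rfloor+3,\qquad
N_n=\binom{n+1}2+L_n\ \le\ \frac34n^2+\frac92n+19.
\]

\begin{theorem}\label{thm:alphabet}
If $T\equiv T'$ are tableaux on $[n]$, then $\row(T)\thru{N_n}\row(T')$.
\end{theorem}

This is stronger than Corollary~\ref{cor:class} for $n\ge18$. By Proposition~\ref{prop:known}(1), it implies that any equivalent words $w,w'$ on $[n]$ are equivalent through words of length $\max\{|w|,|w'|,N_n\}$.

\subsection{Insertion into One Row}
We will follow Hecke insertion through the first row only, and record the letters that leave it. Subsets of $[n]$ are identified with increasing words.

\begin{definition}
A \emph{state} is a pair $s=(g,R)$, where $g$ is a word on $\{2,\dots,n\}$ and $R\subseteq[n]$ is called the \emph{row}. The \emph{output} of a letter $z$ is the least element $y>z$ of $R$, or the empty word if there is none. Define $s\cdot z=(gy,R')$, where
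\[
R'=R\ \text{ if }z\in R,\qquad R'=(R\setminus\{y\})\cup\{z\}\ \text{ if }z\notin R.
\]
Words act letter by letter, from left to right. The states $(g,R)$ and $(g',R')$ are \emph{similar} if $R=R'$ and $g\equiv g'$.
\end{definition}

If $s$ and $s'$ are similar, then so are $s\cdot w$ and $s'\cdot w$. The converse type of statement fails: equivalent words may send one state to dissimilar states.

\begin{example}\label{ex:twins}
Let $s=(\varnothing,24)$. Then $s\cdot213=(424,13)$ and $s\cdot231=(442,13)$. These states are not similar, although $213\equiv231$.
\end{example}

The next lemma is essentially \cite[Lemma 4.7(1)]{G}; we include the short proof.

\begin{lemma}\label{lem:step}
If $(g,R)\cdot w=(g',R')$, then $gRw\thru{|gRw|}g'R'$.
\end{lemma}
\begin{proof}
It suffices to treat $g=\varnothing$ and a single letter $w=z$. If $z$ has no output, then at most one (D) move is needed. Otherwise let $R=r_1\cdots r_m$ and let $r_i$ be the output. Moves of type (K2) turn $Rz$ into $r_1\cdots r_i\,z\,r_{i+1}\cdots r_m$. If $z=r_{i-1}$, replace $zr_iz$ by $r_izr_i$. In both cases, (K1) moves now carry the leftmost $r_i$ to the front, leaving $R'$ behind it.
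\end{proof}

\begin{lemma}\label{lem:prefix}
For every word $v$ there are words $v_1,v_2$ with $v\thru{|v|}v_1$ and $v\thru{|v|}v_2$ such that $v_1$ begins with an increasing word of length $\lis(v)$ and $v_2$ begins with a decreasing word of length $\lds(v)$.
\end{lemma}
\begin{proof}
Let $(\varnothing,\varnothing)\cdot v=(g,R)$. Then $R$ is the first row of $P(v)$, so $|R|=\lis(v)$, and $v\thru{|v|}gR$ by Lemma~\ref{lem:step}. Applying this to the reversed complement of $v$ gives $v_1$. Applying it to the reversal of $v$ gives $v_2$.
\end{proof}

\begin{lemma}\label{lem:pull}
Let $f$ be a word with $h$ letters. Suppose that $z_1\cdots z_{h+1}$ is increasing with all letters smaller than those of $f$, or decreasing with all letters larger than those of $f$. Then (K1) moves transform $fz_1z_2\cdots z_{h+1}$ into $z_1fz_2\cdots z_{h+1}$.
\end{lemma}
\begin{proof}
For each letter $e$ of $f$, exchanging $ez_iz_{i+1}$ and $z_iez_{i+1}$ is a (K1) move. Write $f=f'e$ and move $e$ to the right past $z_1,\dots,z_h$. By induction on $h$, we can move $z_1$ in front of $f'$. Finally, move $e$ back past $z_h,\dots,z_2$.
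\end{proof}

The failure in Example~\ref{ex:twins} is of a special kind, to which we give a name.

\begin{definition}
Let $p<q$. Two states are \emph{$(p,q)$-twins} if, in some order, they are similar to $(g\,tct,R)$ and $(g\,tc,R)$, where $p<c<q<t$, the row $R$ contains $q$, and $R$ contains no letter strictly between $p$ and $c$.
\end{definition}

\begin{lemma}\label{lem:compare}
Let $s$ be a state and let $p<q$.
\begin{enumerate}
\item For $p<x<q$, the states $s\cdot pqxx$ and $s\cdot qpxx$ are similar.
\item For $p<x<q$, the states $s\cdot xpq$ and $s\cdot xqp$ are similar or are $(p,q)$-twins.
\item Either $s\cdot pqp$ and $s\cdot qpq$ are similar, or each of them is a $(p,q)$-twin of $s\cdot qp$ or is similar to one of $s\cdot qp$, $s\cdot qpp$, $s\cdot qqp$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:twins}
Let $s$ and $s'$ be $(p,q)$-twins. Let $A$ be an increasing word, possibly empty, with letters at most $p$, and let $p<m<q$. Then $s\cdot Amm$ and $s'\cdot Amm$ are similar.
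\end{lemma}

These two lemmas are computations, and we postpone them to Section~\ref{sec:computations}.

\subsection{Proof of Theorem~\ref{thm:alphabet}}
We use induction on $n$, the case $n=0$ being trivial. To a state $(g,R)$ assign the word
\[
\sigma(g,R)=\row(P(g))\,R,
\]
whose length is at most $\binom n2+n=\binom{n+1}2$. Write $s\approx s'$ if $\sigma(s)\thru{N_n}\sigma(s')$. The induction hypothesis applies to the alphabet $\{2,\dots,n\}$, and $N_{n-1}+n\le N_n$. Hence \emph{similar states are related by $\approx$}. Also, Lemma~\ref{lem:step} and Proposition~\ref{prop:known}(1) give
\begin{equation}\label{eq:sigma}
gRw\thru{|gRw|}\sigma\bigl((g,R)\cdot w\bigr).
\end{equation}

For words $w,w'$ on $[n]$, write $w\sim w'$ if $s\cdot w\approx s\cdot w'$ for every state $s$. This is an equivalence relation, and $w\sim w'$ implies $uw\sim uw'$ for every word $u$. We will prove the following statement for all $\ell$:
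\begin{equation}\tag{$S_\ell$}
w\thru\ell w'\quad\Longrightarrow\quad w\sim w'.
\end{equation}
This suffices. Indeed, it gives $\row(T)\sim\row(T')$, and the theorem follows by acting on the state $(\varnothing,\varnothing)$ and applying~\eqref{eq:sigma}.

First let $\ell\le L_n$, let $w\thru\ell w'$, and let $s=(g,R)$. Passing to a similar state, we may assume that $g$ is the row word of a tableau, so that $|gR|\le\binom{n+1}2$. Then $gRw\thru{N_n}gRw'$, and \eqref{eq:sigma} gives $s\cdot w\approx s\cdot w'$.

Now let $\ell>L_n$ and assume $(S_{\ell-1})$. Since $\sim$ is preserved by adding a prefix, we need only prove
\[
av\sim bv\qquad\text{whenever $(a,b)$ is a primitive pair and }\max\{|av|,|bv|\}=\ell.
\]
We do this in three steps.

\medskip\noindent\emph{Step 1: moves of type (K1).}
Here $|xxv|=\ell-1$, so $xv\sim xxv$ by $(S_{\ell-1})$. Together with Lemma~\ref{lem:compare}(1), this gives
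\[
pqxv\sim pqxxv\sim qpxxv\sim qpxv.
\]
Thus every (K1) move on words of length at most $\ell$ respects $\sim$.

\medskip\noindent\emph{Step 2: restrictions on $v$, and moves of type (D).}
Let $(a,b)$ be any primitive pair, with smallest letter $p$ and largest letter $q$. If $v\thru{|v|}v'$, then $v\sim v'$ by $(S_{\ell-1})$, so we may replace $v$ by $v'$. If moreover $v'$ is shorter than $v$, then $av'\sim bv'$ by $(S_{\ell-1})$ and we are done. We may therefore assume that no such $v'$ is shorter than $v$. By Proposition~\ref{prop:known}(1) and (2),
\begin{equation}\label{eq:area}
|v|=|P(v)|\le\lis(v)\,\lds(v).
\end{equation}

Suppose that, after such a replacement, $v$ begins with four increasing letters smaller than $p$, or with four decreasing letters larger than $q$. Write $v=zv''$, where $z$ is a letter. Lemma~\ref{lem:pull}, Step 1 and $(S_{\ell-1})$ give
\[
av\sim z\,av''\sim z\,bv''\sim bv,
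\]
and we are done again.

Otherwise, consider the words $v_1$ and $v_2$ of Lemma~\ref{lem:prefix}. The decreasing prefix of $v_2$ has at most three letters larger than $q$, so $\lds(v)\le q+3$. The increasing prefix of $v_1$ has at most three letters smaller than $p$. If it had no letter strictly between $p$ and $q$, then we would have $\lis(v)\le4+(n-q+1)$, and \eqref{eq:area} would give
\[
\ell\le(q+3)(n-q+5)+3\le L_n,
\]
contrary to our assumption.

For type (D) we have $p=q$, so this case is now complete. For the remaining types, we may replace $v$ by $v_1$ and assume that
\[
v=A\,m\,v',\qquad p<m<q,
\]
where $A$ is increasing with letters at most $p$.

\medskip\noindent\emph{Step 3: moves of types (K2) and (B).}
Since $|v|=\ell-3$, we have $v\sim Ammv'$ by $(S_{\ell-1})$. Lemma~\ref{lem:twins} now shows that
\begin{equation}\label{eq:twins}
s_1\cdot v\approx s_2\cdot v\qquad\text{whenever $s_1$ and $s_2$ are $(p,q)$-twins.}
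\end{equation}
For type (K2), the conclusion follows from \eqref{eq:twins} and Lemma~\ref{lem:compare}(2).

For type (B), fix a state $s$. Moves of type (D) on words of length at most $\ell$ respect $\sim$ by Step 2, so
\[
qppv\sim qpv\sim qqpv.
\]
By Lemma~\ref{lem:compare}(3) and \eqref{eq:twins}, the states $s\cdot pqpv$ and $s\cdot qpqv$ are either similar or both related by $\approx$ to $s\cdot qpv$. Hence $pqpv\sim qpqv$. This proves $(S_\ell)$, and with it the theorem. \qed

\subsection{Proofs of Lemmas~\ref{lem:compare} and~\ref{lem:twins}}\label{sec:computations}
The first proof passes each relation through a single row, following the usual method for the classical Knuth relations~\cite{Kn}.

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
Let $s=(g,R)$. To avoid empty outputs, adjoin auxiliary letters $n+1,n+2,\dots$ to $R$, and delete them from the rows and outputs at the end. By Proposition~\ref{prop:known}(4), this deletion preserves the equivalences found below. If the letter $t$ in a pair of twins is auxiliary, the deletion makes the two states similar.

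We begin with an observation. Suppose that a row contains a letter strictly between $p$ and $q$. Then inserting $p$ involves only letters smaller than $q$, while inserting $q$ involves only letters at least $q$. The two insertions therefore lead to the same row $R'$ in either order. In either order, $p$ has the same output $c$ and $q$ has the same output $t$, where $p<c<q<t$. The row $R'$ contains $p$ and $q$, and it has no letter strictly between $p$ and $c$.

To prove (2), let $y$ be the output of $x$. After this insertion the row contains $x$, so the observation applies. The final rows agree and the outputs are $yct$ and $ytc$. Here $c\le x<y$. Also $y\le t$, since $t$ is an element of $R$ larger than $x$. If $y<t$, the outputs differ by a (K2) move. If $y=t$, they are $tct$ and $ttc\equiv tc$, so the states are twins.

We prove (1) and (3) together, in two cases.

\medskip\noindent\emph{Case 1: $R$ has a letter strictly between $p$ and $q$.}
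Use the notation of the observation. For (1), let $y$ and $y'$ be the outputs of the two copies of $x$, starting from the row $R'$. Then $c\le y\le q$. If $y>c$, then $cty\equiv tcy$ and we are done. If $y=c$, then the first $x$ replaces $c$ in the row, so $c<y'\le q$. In this case
\[
ctcy'\equiv ccty'\equiv cty'\equiv tcy'\equiv tccy',
\]
as required.

For (3), note that further insertions of $p$ and $q$ leave $R'$ unchanged. Call their outputs $c'$ and $t'$, so that $c\le c'\le q$ and $t\le t'$.

The word $pqp$ has output $ctc'$. If $c'>c$, this is equivalent to $tcc'$, the output of $qpp$. If $c'=c$, it is equivalent to $tct$, and we obtain a twin of $s\cdot qp$.

The word $qpq$ has output $tct'$. If $t'>t$, this is equivalent to $tt'c$, the output of $qqp$. If $t'=t$, we again obtain a twin of $s\cdot qp$.

\medskip\noindent\emph{Case 2: $R$ has no letter strictly between $p$ and $q$.}
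Let $r<r'$ be the two least elements of $R$ larger than $q$. The outputs are as follows.
\begin{center}
\begin{tabular}{ccccc}
\toprule
$R\cap\{p,q\}$ & $pqx$ & $qpx$ & $pqp$ & $qpq$\\
\midrule
$\varnothing$ & $rr'q$ & $rqr'$ & $rr'q$ & $rqr'$\\
$\{p\}$ & $rrq$ & $rqq$ & $rrq$ & $rqr'$\\
$\{q\}$ & $qrq$ & $rqr$ & $qrq$ & $rqr$\\
$\{p,q\}$ & $qrq$ & $rqq$ & $qrq$ & $rqr$\\
\bottomrule
\end{tabular}
\end{center}
In each line, $pqx$ and $qpx$ lead to the same row, and so do $pqp$ and $qpq$. The corresponding outputs are equivalent, apart from two exceptions.

The first exception is the pair $pqx$, $qpx$ in the last line. There a second $x$ has output $r$, and $qrqr\equiv rqrr\equiv rqqr$. This proves (1).

The second is the pair $pqp$, $qpq$ in the second line. There $qp$ and $qqp$ also lead to the row $(R\setminus\{r\})\cup\{q\}$, with outputs $rq\equiv rrq$ and $rr'q\equiv rqr'$. This proves (3).
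\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:twins}]
We first show that if $d<t$ and $w$ is a nonempty word whose letters are smaller than $d$, then
\begin{equation}\label{eq:V}
t\,w\,t\,d\equiv t\,w\,d.
\end{equation}
Apply the complemented form of Lemma~\ref{lem:step}, in which rows are replaced by decreasing words, starting from the one-letter word $t$. Only letters smaller than the inserted letter are output, so $t$ is never removed. We obtain $tw\equiv w'\,t\,eC$, where $e$ is a letter and $eC$ is a decreasing word in letters of $w$. For every $z>e$, moves of type (K2) give $eCz\equiv ezC$. Hence
\begin{align*}
teCtd&\equiv tetCd\equiv eteCd\equiv etedC\\
&\equiv eetdC\equiv etdC\equiv tedC\equiv teCd,
\end{align*}
which proves \eqref{eq:V}.

We may assume that the twins are $(g\,tct,R)$ and $(g\,tc,R)$. They have the same row, so $Amm$ produces the same outputs and the same final row from both. As long as the outputs are at most $c$, the letter $q$ stays in the row, and the next output exists and is at most $q$.

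We claim that some output exceeds $c$. After $A$ is inserted, the row still has no letter strictly between $p$ and $c$. So the output of the first $m$ is at least $c$. If it equals $c$, then $m<c$ and $m$ replaces $c$ in the row, so the output of the second $m$ exceeds $c$.

Let $d$ be the first output that exceeds $c$; then $d\le q<t$. Let $A'$ be the word formed by the earlier outputs. A weakly increasing input has weakly increasing outputs. After applying (D) moves, we may therefore assume that $A'd$ is increasing. Moves of type (K1) give $tA'd\equiv A'td$, and \eqref{eq:V} yields
\[
tct\,A'd\equiv t\,cA'\,td\equiv tc\,A'd.
\]
The remaining outputs agree, so the resulting states are similar.
\end{proof}

\section{Sharpness and Open Questions}

For $n\ge4$, let $N(n)$ be the least $k$ such that $\row(T)\thru k\row(T')$ for all pairs of distinct equivalent tableaux on $[n]$.

\begin{proposition}\label{prop:lower}
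For $n\ge4$, we have $N(n)\ge\binom{n+1}2-3$.
\end{proposition}
\begin{proof}
The equivalent words $13421$ and $134221$ have insertion tableaux with row words $32124$ and $324124$. Prefixing the letter $4$ shows that
\[
U=\young(124,2,3,4)\qquad\text{and}\qquad U'=\young(124,24,3,4)
\]
are equivalent. Add $n-4$ to all of their entries. Then attach $n-4$ columns on the left of each, the $j$th column having entries $j,j+1,\dots,n$. The results are distinct tableaux on $[n]$. Their column words consist of a common prefix followed by the shifted words $\col(U)$ and $\col(U')$, so they are equivalent by Proposition~\ref{prop:known}(3). The larger one has $\binom{n+1}2-10+7$ boxes, and its row word occurs in any derivation connecting the two.
\end{proof}

Combining this with Theorem~\ref{thm:alphabet} gives
\[
\frac12n^2+\frac12n-3\ \le\ N(n)\ \le\ \frac34n^2+\frac92n+19,
\]
so $N(n)$ has exact order $n^2$. Likewise, Theorem~\ref{thm:class} shows that the least length needed to connect all tableaux in a given class lies between $M$ and $2M+3$.

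The conjecture of~\cite{G} says that this least length is $M$, which would imply $N(n)\le\binom{n+1}2$. Both statements remain open. Our two arguments lose at the same point: they bound the letters before a move and the letters after it separately, and do not exploit cancellation between the two sides.

\end{document}
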